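# A SZEGŐ–KOLMOGOROV FORMULA FOR RANDOMLY MISSING OBSERVATIONS AND ITS APPLICATIONS

Claude

*Autonomous unpublished manuscript*

Suppose that each value of a stationary time series is observed independently with probability $p$. We show that the prediction error is governed by the geometric mean of the largest fraction $p$ of the values of the spectral density. The formula holds for every nondeterministic process, up to an explicit factor of optimal order that is determined by the finite predictors of the complete series. The proof rests on a sharp inequality of arithmetic origin for the minors of circulant matrices. We also show that the interpolation error lies, with high probability, between constant multiples of two quantiles of the spectral density, with constants that are the same for all stationary processes.

**1. Introduction.** Let $\{X_k:k\in\mathbf Z\}$ be a zero-mean, weakly stationary process, real or complex. We put $\mathbf T=\mathbf R/\mathbf Z$ and $e(\theta)=e^{2\pi i\theta}$, and write the autocovariance function as $\gamma(k)=\int_{\mathbf T}e(k\theta)\,d\mu(\theta)$. Let $w$ be the density of the absolutely continuous part of $\mu$. For $A\subset\mathbf Z$, let $H_A$ be the closed span of $\{X_k:k\in A\}$ and $P_A$ the orthogonal projection onto it. The interpolation and prediction errors based on $A$ are

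$$\tau^2(A):=\|X_0-P_{A\setminus\{0\}}X_0\|^2,\qquad \sigma^2(A):=\tau^2(\{k\in A:k<0\}).$$

We write $\sigma^2:=\sigma^2(\mathbf Z)$ and $\sigma_n^2:=\sigma^2([-n,-1])$, with $\sigma_0^2=\gamma(0)$. The two basic formulas of prediction theory, due to Szegő and Kolmogorov (see [12]), are

$$(1.1)\qquad \sigma^2=\exp\int_{\mathbf T}\log w\,d\theta,\qquad \tau^2(\mathbf Z)=\Big(\int_{\mathbf T}\frac{d\theta}{w}\Big)^{-1}.$$

Much of the later theory asks what remains of (1.1) when less is observed. For a finite past, Inoue and Kasahara [5] represent the predictor in terms of the MA and AR coefficients and obtain its rate of convergence under long memory. When finitely many observations are added or deleted, exact formulas are known [1, 6, 9]. Olevskii and Ulanovskii [11] study how much of the past may be deleted without destroying perfect predictability.

In this paper a positive proportion of the data is missing. We fix $p\in(0,1)$ and let $\Lambda\subset\mathbf Z$ contain each integer independently with probability $p$. The symbols $\mathbf P$ and $\mathbf E$ refer to $\Lambda$. The counterpart of $\sigma^2$ is $\exp\mathbf E\log\sigma^2(\Lambda)$. It is the long-run geometric mean of the successive prediction errors, and for Gaussian data it determines the entropy rate. This rate has been studied in information theory, by random matrix methods in [17] (see also [3]) and exactly for moving averages of order one in [15].

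Let $w^*(x):=\inf\{t\ge0:|\{w>t\}|\le x\}$ be the decreasing rearrangement of $w$, and put

$$G_p(w):=\exp\Big\{\frac1p\int_0^p\log w^*(x)\,dx\Big\},\qquad R_n:=\frac1n\sum_{k=0}^{n-1}\log\frac{\sigma_k^2}{\sigma^2}.$$

If $\sigma^2>0$, then $R_n\downarrow0$. Our main result (Theorem 2.4) is that, for every process with $\sigma^2>0$ and every $n\ge1$,

$$(1.2)\qquad \frac{e^{-(R_n+4\sqrt{R_n})/p}}{(2n)^{1-p}}\;G_p(w)\ \le\ \exp\mathbf E\log\sigma^2(\Lambda)\ \le\ G_p(w).$$

Thus the error equals $G_p(w)$ up to a factor $O(n^{1-p})$, where $n$ is the first length of past for which $R_n\le1$. No boundedness or smoothness of $w$ is assumed. Letting $p\to1$ and then $n\to\infty$, both bounds tend to the first formula in (1.1). The lower bound is the difficult one. It uses Chebotarev's theorem on roots of unity, together with the fact that Galois conjugation preserves the law of a random subset of a cyclic group of prime order.

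As applications, we obtain a bound for fractional ARIMA processes that depends only on their orders, and we find the asymptotic prediction error of a nearly band-limited process sampled at its Nyquist rate. The latter shows that the exponent $1-p$ in (1.2) is optimal for every $p$ (Theorem 3.2).

In the second formula of (1.1), the harmonic mean is replaced by a quantile. For $0<q_1<p<q_2<1$ and $\varepsilon>0$, we show that

$$(1.3)\qquad \mathbf P\{c\,w^*(q_2)\le\tau^2(\Lambda)\le c^{-1}w^*(q_1)\}\ge1-\varepsilon,$$

where $c>0$ does not depend on the process (Theorem 4.1). This also gives a version of (1.2) that does not involve $R_n$ (Theorem 4.5).

Section 2 contains the proof of (1.2), Section 3 the applications, and Section 4 the results on interpolation.

**2. Prediction from a randomly thinned past.** For finite $A\subset\mathbf Z$, let $T_A:=(\gamma(a-b))_{a,b\in A}$, with $\det T_\emptyset=1$. Gram–Schmidt orthogonalization gives

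$$(2.1)\qquad S_n(\mu):=\frac1n\mathbf E\log\det T_{\Lambda\cap[1,n]}=\frac pn\sum_{k=0}^{n-1}\mathbf E\log\sigma^2(\Lambda\cap[-k,-1]).$$

This decreases to $S(\mu):=p\,\mathbf E\log\sigma^2(\Lambda)$ as $n\to\infty$. We identify a density with its measure. We put

$$(2.2)\qquad L_p(w):=\int_0^p\log w^*=\sup_{|U|=p}\int_U\log w=\inf_{t>0}\Big\{p\log t+\int\log_+\frac wt\Big\},$$

and, when $\log w\in L^1$,

$$D(\mu):=L_p(w)-S(\mu).$$

Our task is to estimate $D(\mu)$.

2.1. *Comparison inequalities.*

LEMMA 2.1. *Let $\mu$ and $\nu$ be spectral measures whose absolutely continuous parts have densities $w$ and $w'$.*

(i) *If $\mu\ge\nu$ and $\log w'\in L^1$, then $0\le S(\mu)-S(\nu)\le\int\log(w/w')$.*

(ii) *$S(\mu)\le L_p(w)$.*

(iii) *If $\log w,\log w'\in L^1$, then $|D(\mu)-D(\nu)|\le\|\log w-\log w'\|_1$.*

(iv) *If $\log w\in L^1$, then $S_n(\mu)-S(\mu)\le R_n$.*

PROOF. (i) If $M\ge M'>0$ are matrices, then monotonicity of Schur complements gives

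$$1\le\frac{\det M_A}{\det M'_A}\le\frac{\det M}{\det M'}$$

for all principal submatrices. Apply this to the two Toeplitz matrices of order $n$, and use (1.1).

(ii) Apply (i) to $\mu+(t-w)_+d\theta\ge t\,d\theta$, and use (2.2).

(iii) By (i), $S(\mu)\ge S(\min(w,w'))\ge S(\nu)-\int\log_+(w'/w)$. By (2.2), $L_p(w)\le L_p(w')+\int\log_+(w/w')$. Subtract, and then exchange $\mu$ and $\nu$.

(iv) For disjoint finite $A$ and $B$, the quantity $\log(\det T_A\det T_B/\det T_{A\cup B})$ increases with $A$ and with $B$, because further observations reduce a projection error. Take $A=[-m,0]$ and $B=[1,n]$, and let $m\to\infty$. The quantity tends to $nR_n$. With $A\cap\Lambda$ and $B\cap\Lambda$ in place of $A$ and $B$, its expectation tends to $n\{S_n(\mu)-S(\mu)\}$. □

2.2. *Minors of circulant matrices of prime order.* Let $N$ be prime and $\zeta=e(1/N)$. Chebotarev's theorem states that every square submatrix of $(\zeta^{ab})_{0\le a,b<N}$ is nonsingular (see [16]). The next theorem is a quantitative consequence.

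Division by the Vandermonde determinant and passage to conjugates are familiar in work on Chebotarev's theorem (see, e.g., [2]). The use of integrality to bound a determinant from below is familiar from [8].

THEOREM 2.2. *Let $N$ be prime, let $\lambda_0,\dots,\lambda_{N-1}\ge0$, and let $C$ be the circulant matrix with entries $C_{aa'}=N^{-1}\sum_b\lambda_b\zeta^{(a-a')b}$. For $1\le k\le N$, the geometric mean of the principal minors $\det C_A$, $|A|=k$, is at least*

$$(2.3)\qquad N^{-k(N-k)/(N-1)}\sum_{|B|=k}\ \prod_{b\in B}\lambda_b .$$

*Equality holds if $\lambda_b=0$ for all $b\ge k$.*

PROOF. Put $F(A,B):=|\det(\zeta^{ab})_{a\in A,b\in B}|$. By the Cauchy–Binet formula,

$$\det C_A=N^{-k}\sum_{|B|=k}F(A,B)^2\prod_{b\in B}\lambda_b.$$

The geometric mean is superadditive on nonnegative functions. It therefore suffices to show, for fixed $B=\{b_1<\dots<b_k\}$, that the geometric mean of $F(A,B)^2$ over $A$ is at least $N^{k(k-1)/(N-1)}$.

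We have

$$\det(x_i^{b_j})=s_B(x_1,\dots,x_k)\prod_{i<j}(x_j-x_i),$$

where $s_B$ has integer coefficients. Let $A=\{a_1,\dots,a_k\}$. By Chebotarev's theorem, the algebraic integer $s_B(\zeta^{a_1},\dots,\zeta^{a_k})$ is nonzero. Hence its norm $\prod_{t=1}^{N-1}s_B(\zeta^{ta_1},\dots,\zeta^{ta_k})$ is a nonzero rational integer. Also $\prod_{t=1}^{N-1}|\zeta^{ta}-\zeta^{ta'}|=N$ for $a\ne a'$. Therefore

$$\prod_{t=1}^{N-1}F(tA,B)^2\ge N^{k(k-1)},$$

where $tA$ is taken modulo $N$. Each map $A\mapsto tA$ permutes the sets of size $k$, so taking the geometric mean over $A$ proves the claim.

If $\lambda_b=0$ for $b\ge k$, only $B=\{0,\dots,k-1\}$ contributes. For this set $s_B=1$, and equality holds. □

2.3. *The prediction formula.* For real $v\in L^1(\mathbf T)$, put $K(v):=\sum_{k\ge1}k|\hat v(k)|^2$. We use the strong Szegő theorem in the following form ([14], Chapter 6): if $K(v)<\infty$, then $e^v\in L^1$, and for the spectral density $e^v$,

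$$(2.4)\qquad nR_n\uparrow K(v),\qquad n\to\infty.$$

PROPOSITION 2.3. *If $K=K(v)<\infty$ and $N$ is prime, then*

$$D(e^v)\le p(1-p)\log N+K/N+3.1\sqrt{K/N}.$$

PROOF. We may assume that $\int v=0$. Write $\ell(x):=L_x(e^v)$. This function is concave on $[0,1]$ and vanishes at $0$ and $1$.

Let $C^\theta$ be the circulant matrix with $\lambda_b=\exp v(\theta+b/N)$. Then

$$\gamma(a-a')=\int_0^1e(a\theta)\,C^\theta_{aa'}\,e(-a'\theta)\,d\theta.$$

Since $\log\det$ is concave, $\log\det T_A\ge\int\log\det C_A^\theta\,d\theta$ for $A\subset[0,N)$.

Let $v_\theta$ be the step function equal to $v(\theta+b/N)$ on the arc of length $1/N$ centered at $\theta+b/N$. The largest product in (2.3) has logarithm

$$NL_{k/N}(e^{v_\theta})\ge N\{\ell(k/N)-\|v_\theta-v\|_1\}.$$

Now let $k=|\Lambda\cap[0,N)|$. Given $k$, the set $\Lambda\cap[0,N)$ is uniformly distributed, and $\mathbf E\,k(N-k)=N(N-1)p(1-p)$. Thus Theorem 2.2 gives

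$$(2.5)\qquad S_N(e^v)\ge\mathbf E\,\ell(k/N)-\int_0^1\|v_\theta-v\|_1\,d\theta-p(1-p)\log N.$$

By Parseval's identity and $\sin^2x\le|x|$, we have $\|v(\cdot+h)-v\|_2^2\le8\pi|h|K$. Hence

$$\int_0^1\|v_\theta-v\|_1\,d\theta=N\int_{|h|\le1/(2N)}\|v(\cdot+h)-v\|_1\,dh\le\frac23\sqrt{\frac{4\pi K}N}.$$

Next, concavity gives $\ell(x)\ge\ell(p)\min\{x/p,(1-x)/(1-p)\}$. The Cauchy–Schwarz inequality gives $\ell(p)\le\sqrt{p(1-p)}\,\|v\|_2\le\sqrt{2p(1-p)K}$. Therefore

$$\ell(p)-\mathbf E\,\ell(k/N)\le\ell(p)\,\frac{\mathbf E|k/N-p|}{2p(1-p)}\le\sqrt{\frac K{2N}}.$$

Finally, $S(e^v)\ge S_N(e^v)-K/N$ by Lemma 2.1(iv) and (2.4). Since $\frac23\sqrt{4\pi}+2^{-1/2}<3.1$, the assertion follows from (2.5). □

THEOREM 2.4. *Assume that $\sigma^2>0$. Then (1.2) holds for every $n\ge1$; that is,*

$$0\le\int_0^p\log w^*(x)\,dx-p\,\mathbf E\log\sigma^2(\Lambda)\le p(1-p)\log(2n)+R_n+4\sqrt{R_n}.$$

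PROOF. The first inequality is Lemma 2.1(ii). For the second, let $\phi_{n,j}$ be the finite predictor coefficients, so that $P_{[-n,-1]}X_0=\sum_{j=1}^n\phi_{n,j}X_{-j}$. Put

$$w_n(\theta):=\sigma_n^2\Big|1-\sum_{j=1}^n\phi_{n,j}e(-j\theta)\Big|^{-2},\qquad \eta:=\log\frac{\sigma_n^2}{\sigma^2}\le R_n.$$

The AR($n$) density $w_n$ has the autocovariances $\gamma(0),\dots,\gamma(n)$, and its finite prediction errors are $\sigma^2_{\min(k,n)}$ ([14], Section 1.7). By (2.4) and (1.1),

$$K(\log w_n)=n(R_n-\eta),\qquad \int\log(w/w_n)=-\eta.$$

Moreover $\int(w/w_n)\,d\theta\le\int w_n^{-1}d\mu=1$. Choose a probability density $f\ge w/w_n$. Then $-\int\log f\le\eta$, so Pinsker's inequality gives

$$\int\log_+(w/w_n)\le\int(f-1)_+\le\sqrt{\eta/2}.$$

Thus $\|\log w-\log w_n\|_1\le\eta+\sqrt{2\eta}$.

Take a prime $N\in(n,2n]$. Lemma 2.1(iii) and Proposition 2.3 yield

$$D(\mu)\le p(1-p)\log(2n)+R_n+3.1\sqrt{R_n-\eta}+\sqrt{2\eta}.$$

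The last two terms have sum at most $\sqrt{3.1^2+2}\,\sqrt{R_n}\le4\sqrt{R_n}$. □

**3. Fractional ARIMA and nearly band-limited processes.** We first bound $D$ in terms of the Fourier coefficients of $\log w$.

PROPOSITION 3.1. *Let $r\in\mathbf N$. If $\log w\in L^1$ and $|\widehat{\log w}(k)|\le r/k$ for all $k\ge1$, then*

$$0\le D(\mu)\le p(1-p)\log\{r^2(1+2\log r)\}+6.$$

PROOF. Let $v$ be the Fourier sum of $\log w$ of order $r^2$. Then $\|\log w-v\|_2\le\sqrt2$ and $K(v)\le x:=r^2(1+2\log r)$. Apply Lemma 2.1(iii), and Proposition 2.3 with a prime $N\in[x,2x]$. □

For a fractional ARIMA$(a,d,b)$ process we may take $r=a+b+1$. Hence $\exp\mathbf E\log\sigma^2(\Lambda)$ is comparable to $G_p(w)$ with constants depending only on $p$ and $a+b$. This is uniform in $d$ and in the coefficients, however close the zeros and poles come to the unit circle.

We now show that the logarithmic term in Theorem 2.4 is needed, with the stated constant. That random erasures amplify noise in band-limited interpolation is known in coding theory; see [4]. Let

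$$U:=[-p/2,p/2],\qquad w_\beta:=1_U+e^{-\beta}1_{\mathbf T\setminus U}.$$

Notice that $G_p(w_\beta)=1$.

THEOREM 3.2. *For the spectral density $w_\beta$, as $\beta\to\infty$,*

$$(3.1)\qquad \mathbf E\log\sigma^2(\Lambda)=-2(1-p)\log\beta+O(\log\log\beta).$$

*Moreover, there are spectral densities and integers $n\to\infty$ for which $R_n\le1$ and $\exp\mathbf E\log\sigma^2(\Lambda)=n^{-(1-p)+o(1)}G_p(w)$.*

PROOF. By Lemma 2.1(iii), we may assume that $\beta$ is a large integer. Proposition 3.1 with $r=\beta$ gives the lower bound in (3.1). We prove the upper bound in three steps.

*Step 1: comparison with a circulant matrix.* Put $N=\beta^4$ and $\zeta=e(1/N)$. Let $B$ be the set of residues $b$ modulo $N$ with $\operatorname{dist}(b/N,U)<1/\beta$. It consists of $m=pN+O(N/\beta)$ consecutive residues. Let $C$ be the circulant projection with $\lambda=1_B$.

Let $u$ be the uniform distribution on $\{0,\dots,2\beta-1\}$, and put $\psi:=1_{[0,N-2\beta^2)}*u^{*\beta}$. Then $0\le\psi\le1$, the support of $\psi$ lies in $[0,N)$, and $\psi=1$ on $I:=[2\beta^2,N-2\beta^2)$. At distance at least $1/\beta$ from $0$ in $\mathbf T$, we have $|\hat u|\le1/4$, so $|\hat\psi|\le N4^{-\beta}$.

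Let $g$ be supported in $I$. Split its $N$-periodic extension as $g_1+g_2$, with $g_1=Cg$. Then $g=\psi g_1+\psi g_2$. The absolute values of the discrete Fourier coefficients of $g_2$ have sum at most $\|g\|$. Hence

$$\|\hat g\|_{L^2(U)}\le\|Cg\|+N4^{-\beta}\|g\|.$$

It follows that $T_I\le2(C_I+e^{-\beta})$ for large $\beta$.

For $A\subset I$, we have $\det(C_A+e^{-\beta})=\sum_{A_1\subset A}e^{-\beta|A\setminus A_1|}\det C_{A_1}$. Since $C$ is a projection of rank $m$, $\det C_{A_1}$ is the sum of $\det C_F$ over the sets $F\supset A_1$ of size $m$. Therefore

$$(3.2)\qquad \det T_A\le8^N\max_{|F|=m}e^{-\beta|A\setminus F|}\det C_F.$$

*Step 2: an energy bound.* For $|F|=m$, Vandermonde's formula gives $\det C_F=N^{-m}\prod|1-\zeta^{a-a'}|$, the product being over ordered pairs of distinct points of $F$. Put

$$\rho:=1-\frac1N,\qquad l:=\Big(\frac\beta{\log\beta}\Big)^2,\qquad z_k(F):=\sum_{a\in F}\zeta^{ka},\qquad V(F):=\sum_{N/l\le k\le N/2}\frac{\rho^k}k|z_k(F)|^2.$$

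We have $|1-z|\le\rho^{-1/2}|1-\rho z|$ for $|z|=1$, and

$$\sum_{a,a'\in F}\log|1-\rho\zeta^{a-a'}|=-\sum_{k\ge1}\frac{\rho^k}k|z_k(F)|^2.$$

The diagonal terms on the left contribute $-m\log N$. Hence

$$(3.3)\qquad \log\det C_F\le N-V(F).$$

*Step 3: the random set.* Let $A_0:=\Lambda\cap[0,N)$. For $0<k<N$, we have $\mathbf E|z_k(A_0)|^2=Np(1-p)$. Thus

$$\mathbf EV(A_0)=Np(1-p)\log l+O(N).$$

Put

$$h(x):=\operatorname{Re}\sum_{N/l\le k\le N/2}\frac{\rho^k}kz_k(A_0)\zeta^{-kx}.$$

This is a linear combination of the variables $1_\Lambda(a)-p$, and by Parseval's identity the squares of its coefficients have sum at most $2l$. By Hoeffding's inequality, $\max_x|h(x)|\le\beta/4$ outside an event of probability at most $2N\exp\{-(\log\beta)^2/16\}$.

When $\max|h|\le\beta/4$, convexity of $V$ gives, for $|F|=m$,

$$V(F)\ge V(A_0)-\frac\beta2|A_0\triangle F|\ge V(A_0)-\beta|A_0\setminus F|-\frac\beta2\big|m-|A_0|\big|.$$

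Combining this with (3.2) and (3.3), we obtain

$$\log\det T_{\Lambda\cap I}\le-V(A_0)+\frac\beta2\big|m-|A_0|\big|+4\beta^3+O(N).$$

On the exceptional event we use $\det T_{\Lambda\cap I}\le1$ and $V(A_0)\le N^3$. Since $\beta\,\mathbf E\big|m-|A_0|\big|=O(N)$, we conclude that

$$S(w_\beta)\le S_{|I|}(w_\beta)\le-p(1-p)\log l+O(1).$$

This proves (3.1).

For the last assertion, let $v(\theta):=-\beta\min\{1,\beta\operatorname{dist}(\theta,U)\}$. Then $\|v-\log w_\beta\|_1=1$, so $D(e^v)\sim2p(1-p)\log\beta$. Also $\hat v(k)=O(\min\{\beta/k,\beta^2/k^2\})$, so $K(v)=O(\beta^2\log\beta)$. By (2.4), the density $e^v$ has $R_n\le1$ for some $n\asymp\beta^2\log\beta$. □

REMARK 1. If the Toeplitz matrix and the pattern of missing values are treated as asymptotically free (compare [3, 17]), one is led to replace $S(w)$ by

$$\inf_{u>0}\Big\{\int\log(1-p+puw)\,d\theta-p\log u\Big\}.$$

By (2.2), this differs from $L_p(w)$ by at most $\log2$. Theorem 2.4 therefore bounds the error of that approximation, and Theorem 3.2 shows that the error can be arbitrarily large.

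**4. Interpolation from a random sample.** The next theorem makes no assumption on $\mu$.

THEOREM 4.1. *Let $0<q_1<p<q_2<1$ and $\varepsilon>0$. There exists $c=c(q_1,p,q_2,\varepsilon)>0$ such that (1.3) holds for every stationary process.*

The main case is $w=1_U$, where we need a bound that is uniform in the measurable set $U$. We shall pass from a sequence of counterexamples to a limit process, indexed by a larger group, which contradicts a zero–one law.

When $p<p'<1$, we write $\Lambda\subset\Lambda'$ for the samples of densities $p$ and $p'$ constructed from the same independent uniform variables.

4.1. *A zero–one law and a sum rule.* The definitions of $H_A$, $P_A$, $\tau$, $\sigma$ and $\Lambda$ make sense on any countable abelian group with a translation-invariant total order. The second half of the next proof is the dimension count of Ramanathan and Steger [13].

LEMMA 4.2. *Let $\{X_a\}$ be a stationary process on such a group, and let $p<p'<1$. If $\mathbf P\{\tau(\Lambda')>0\}>0$, then $\tau(\Lambda)>0$ a.s.*

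PROOF. Abelian groups are amenable. So, for finite $J$ and $\varepsilon>0$, there is a finite nonempty $W$ such that $|W+J|\le(1+\varepsilon)|W|$ and $a+J\subset W$ for all but $\varepsilon|W|$ points $a\in W$. Both sets $W$ below are chosen in this way.

We first show that $\sigma(\Lambda')>0$ a.s. Suppose not. The event $\{\sigma(\Lambda')=0\}$ is increasing in $\Lambda'$. By martingale convergence and independence, there is then a finite set $J$ of negative elements with

$$\mathbf P\{\sigma(\Lambda'\cup J)=0\}>1-\varepsilon.$$

Let $r$ be the dimension of $H_W$ modulo $H_{\Lambda'\setminus W}$. Adjoin the $X_a$, $a\in W$, in increasing order. The dimension does not grow at $a$ if $a+J\subset W$ and the translate to $a$ of the displayed event occurs. Hence $\mathbf Er\le2\varepsilon|W|$.

On the other hand, the $X_a$ with $a\in\Lambda'\cap W$ and $X_a\notin H_{\Lambda'\setminus\{a\}}$ are linearly independent modulo $H_{\Lambda'\setminus W}$. Hence $\mathbf Er\ge p'|W|\,\mathbf P\{\tau(\Lambda')>0\}$. This is a contradiction for small $\varepsilon$.

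We may therefore normalize the innovations $X_a-P_{\{b\in\Lambda':b<a\}}X_a$ to obtain an orthonormal family $\{\xi_a:a\in\Lambda'\}$. It lies in $H_{\Lambda'}=H_{\Lambda''}$, where

$$\Lambda'':=\Lambda\cup\{a\in\Lambda':X_a\notin H_\Lambda\}.$$

Choose a finite $J$ with $\mathbf E[\|P_{\Lambda''\cap J}\xi_0\|^2;0\in\Lambda']\ge p'-\varepsilon$. By Bessel's inequality,

$$\sum_{a\in\Lambda'\cap W}\|P_{\Lambda''\cap(W+J)}\xi_a\|^2\le|\Lambda''\cap(W+J)|.$$

Taking expectations and letting $\varepsilon\to0$, we get

$$p'\le\mathbf P\{0\in\Lambda''\}=p+(p'-p)\mathbf P\{\tau(\Lambda)>0\}.$$

The lemma follows. □

We return to $\mathbf Z$ and take $d\mu=1_U\,d\theta$. Then $Q:=(\gamma(a-b))$ is an orthogonal projection on $\ell^2(\mathbf Z)$. Let $\Pi_A$ be the projection onto $\ell^2(A)$. For $0<\delta\le1$, put

$$\Sigma(A):=\delta(\delta+Q\Pi_AQ)^{-1}Q.$$

This is the error covariance of $\{X_k\}$ when the $X_j$, $j\in A$, are observed with white noise of variance $\delta$. It is a positive contraction, decreasing in $A$ and increasing in $\delta$. For $j\notin A$,

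$$(4.1)\qquad \Sigma_{ab}(A)-\Sigma_{ab}(A\cup\{j\})=\frac{\Sigma_{aj}(A)\Sigma_{jb}(A)}{\delta+\Sigma_{jj}(A)}.$$

We put

$$(4.2)\qquad \tau_\delta^2(A):=\Sigma_{00}(A\setminus\{0\})=\min_{x\in\ell^2(A\setminus\{0\})}\Big\{\Big\|X_0-\sum_jx_jX_j\Big\|^2+\delta\|x\|^2\Big\}.$$

Clearly $\tau_\delta\downarrow\tau$ as $\delta\downarrow0$.

LEMMA 4.3. *With $\tau=\tau(\Lambda)$ and $\tau_\delta=\tau_\delta(\Lambda)$,*

$$(4.3)\qquad (1-p)\mathbf E\tau^2\ge|U|-p,\qquad (1-p)\mathbf E(\tau_\delta^2-\tau^2)\le\mathbf E\frac\delta{\delta+\tau_\delta^2}.$$

PROOF. Let $\Sigma=\Sigma(\Lambda)$. We have $\delta(Q-\Sigma)=\Sigma\Pi_\Lambda Q$. By stationarity,

$$\mathbf E(\Sigma\Pi_\Lambda Q)_{00}=\mathbf E(Q\Sigma\Pi_\Lambda)_{00}=\mathbf E[\Sigma_{00};0\in\Lambda].$$

By (4.1), $\Sigma_{00}$ equals $\tau_\delta^2$ if $0\notin\Lambda$, and $\delta\tau_\delta^2/(\delta+\tau_\delta^2)$ otherwise. Hence

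$$|U|=(1-p)\mathbf E\tau_\delta^2+p(1+\delta)\mathbf E\frac{\tau_\delta^2}{\delta+\tau_\delta^2}.$$

Bounding the fraction by $1$ and letting $\delta\to0$ gives the first inequality. The same identity gives $(1-p)\mathbf E\tau_\delta^2\le|U|-p+\mathbf E[\delta/(\delta+\tau_\delta^2)]$, and the second inequality follows. □

4.2. *A uniform lower bound.*

PROPOSITION 4.4. *Let $p<q<1$ and $\varepsilon>0$. There is $c>0$ such that $\mathbf P\{\tau^2(\Lambda)<c\}\le\varepsilon$ for all spectral densities $1_U$ with $|U|\ge q$.*

PROOF. Suppose not. Then there are sets $U_i$ with $|U_i|\ge q$ for which

$$(4.4)\qquad \mathbf P\{\tau^2(\Lambda)<1/i\}>\varepsilon.$$

Fix $p'\in(p,q)$ and a free ultrafilter on $\mathbf N$. We write $\lim_i$ for the limit along it, and suppress the dependence of $Q$, $\Sigma$ and $\tau$ on $i$.

*Step 1: the group.* As in junta theorems for Boolean functions (see [10]), we single out the influential coordinates. Put

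$$\iota_i(j):=\sum_{k\ge0}2^{-k-1}\,\mathbf E\big|((Q\Pi_{\Lambda'}Q)^kQ)_{0j}\big|^2.$$

Since $\sum_j\iota_i(j)\le1$, the set $\{j:\iota_i(j)\ge1/r\}$ has at most $r$ points. As $i$ varies, these sets define a finite subset $J_r$ of the ultrapower of $\mathbf Z$, which is an ordered abelian group. Let $\Gamma$ be the countable subgroup generated by $J_1,J_2,\dots$.

We represent each $a\in\Gamma$ by a sequence of integers $(a_i)$. At stage $i$, the symbol $a$ stands for $a_i$, and similarly for finite subsets of $\Gamma$. Any finite list of equations and inequations in $\Gamma$ then holds for all $i$ in a member of the ultrafilter. Below, $W\subset W'$ are finite subsets of $\Gamma$.

We claim that, for fixed $\delta$ and $a\in\Gamma$,

$$(4.5)\qquad \lim_{W'\uparrow\Gamma}\lim_i\sum_{j\in\mathbf Z\setminus W'}\mathbf E|\Sigma_{aj}(\Lambda')|^4=0.$$

By stationarity we may take $a=0$. Let $f$ be a polynomial within $\eta$ of $\delta/(\delta+x)$ on $[0,1]$, and put $Y_j:=(f(Q\Pi_{\Lambda'}Q)Q)_{0j}$. Then

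$$\sum_j|Y_j-\Sigma_{0j}(\Lambda')|^4\le\eta^4,\qquad \mathbf E|Y_j|^2\le C_f\,\iota_i(j).$$

The variable $Y_j$ is an $L^2$ limit of polynomials of degree at most $\deg f$ in independent Bernoulli variables. Hypercontractivity ([10], Chapters 9 and 10) gives $\mathbf E|Y_j|^4\le C(\mathbf E|Y_j|^2)^2$, with $C$ depending only on $\deg f$ and $p'$. Thus $\lim_i\sum_{j\notin J_r}\mathbf E|Y_j|^4=O(1/r)$. Letting $r\to\infty$ and then $\eta\to0$ proves (4.5).

*Step 2: the limit process.* Put $\Sigma^W:=\Sigma(\Lambda'\setminus W)$. The positive semidefinite kernels $M^W_{ab}:=\lim_i\mathbf E\Sigma^W_{ab}$ on $\Gamma$ are bounded and increase with $W$. They satisfy $M^{W+c}_{a+c,b+c}=M^W_{ab}$. Their limit therefore has the form $\gamma_\delta(a-b)$. We claim that

$$(4.6)\qquad \lim_{W\uparrow\Gamma}\lim_i\mathbf E|\Sigma^W_{ab}-\gamma_\delta(a-b)|=0.$$

By (4.1) and the Efron–Stein inequality,

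$$\mathbf E\operatorname{Var}\big(\Sigma_{ab}(\Lambda')\,\big|\,\Lambda'\cap W'\big)\le\delta^{-2}\sum_{j\notin W'}\mathbf E|\Sigma_{aj}(\Lambda')\Sigma_{jb}(\Lambda')|^2.$$

By (4.5), this tends to zero under $\lim_{W'}\lim_i$. For fixed $W$, the event $\Lambda'\cap W=\emptyset$ has a fixed positive probability. Restricting to it, we obtain

$$(4.7)\qquad \lim_{W'\uparrow\Gamma}\lim_i\mathbf E\big|\Sigma^W_{ab}-\mathbf E[\Sigma^W_{ab}\,|\,\Lambda'\cap W']\big|=0.$$

Since $\Sigma^{W'}-\Sigma^W$ is positive semidefinite,

$$\lim_i\mathbf E|\Sigma^{W'}_{ab}-\Sigma^W_{ab}|\le\eta_W:=\max_{c\in\{a,b\}}\{\gamma_\delta(0)-M^W_{cc}\}.$$

But $\Sigma^{W'}$ is independent of $\Lambda'\cap W'$. So, under $\lim_i$, the conditional expectation in (4.7) is within $\eta_W$ in $L^1$ of the constant $M^{W'}_{ab}$. Letting $W'\uparrow\Gamma$, and noting that $\eta_W\to0$, we get (4.6).

As $\delta\downarrow0$, the kernels $\gamma_\delta$ decrease to the covariance of a stationary process on $\Gamma$. Let $\bar\tau$ be its interpolation error, and let $\bar\Lambda\subset\bar\Lambda'$ be the samples in $\Gamma$. For finite $B\subset\Gamma$, define $\bar\tau_\delta(B)$ by the minimum in (4.2), using the covariance $\gamma_\delta$. Then $\bar\tau_\delta(B)\downarrow\bar\tau(B)$.

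If $B\cup\{0\}\subset W'$, successive projection shows that $\tau_\delta(B\cup(\Lambda'\setminus W'))$ is given by the same minimum with the covariance $\Sigma^{W'}$. This is a continuous function of finitely many entries. So (4.6) gives

$$(4.8)\qquad \lim_{W'\uparrow\Gamma}\lim_i\mathbf E\big|\tau_\delta(B\cup(\Lambda'\setminus W'))-\bar\tau_\delta(B)\big|=0.$$

*Step 3: positivity in the limit.* We have $\tau(\Lambda')\le\tau_\delta((\Lambda'\cap W)\cup(\Lambda'\setminus W'))$. By (4.8), and (4.3) with $p'$ in place of $p$,

$$\mathbf E\,\bar\tau_\delta^2(\bar\Lambda'\cap W)\ge q-p'.$$

Letting $\delta\downarrow0$ and $W\uparrow\Gamma$ gives $\mathbf E\bar\tau^2(\bar\Lambda')>0$. By Lemma 4.2,

$$\pi(t):=\mathbf P\{\bar\tau(\bar\Lambda)\le2t\}\to0,\qquad t\downarrow0.$$

*Step 4: return to $\mathbf Z$.* Let $x$ be the minimizer in (4.2) for $A=\Lambda$. Then $\|x\|^2\le1/\delta$, so $\sum_{j\in\Gamma}\lim_i\mathbf E|x_j|^2<\infty$. Deleting the coordinates of $x$ in $W'\setminus W$ gives

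$$\tau_\delta\big((\Lambda\cap W)\cup(\Lambda'\setminus W')\big)\le\tau_\delta(\Lambda)+\Big(2\sum_{j\in W'\setminus W}|x_j|^2\Big)^{1/2}.$$

Take $\lim_i$, then let $W'\uparrow\Gamma$, and then $W\uparrow\Gamma$. The last term tends to zero in $L^2$. Using (4.8) and $\bar\tau_\delta(\bar\Lambda\cap W)\ge\bar\tau(\bar\Lambda)$, we find

$$(4.9)\qquad \lim_i\mathbf P\{\tau_\delta(\Lambda)<t\}\le\pi(t),\qquad 0<\delta\le1,\ t>0.$$

Taking $t=\delta^{1/4}$ and using (4.3), we obtain

$$(1-p)\lim_i\mathbf E(\tau_\delta^2-\tau^2)\le\pi(\delta^{1/4})+\delta^{1/2}.$$

The right-hand side tends to zero with $\delta$. Hence (4.9) implies $\lim_i\mathbf P\{\tau^2(\Lambda)<t^2/2\}\le\pi(t)$ for every $t>0$. For small $t$, this contradicts (4.4). □

4.3. *General spectral measures.* Write $\mathbf E_s$ and $\mathbf P_s$ when the sampling density is $s$. If $\mu\ge t\,d\theta$ for some $t>0$, then

$$(4.10)\qquad S(\mu)=\int_0^p\mathbf E_s\log\tau^2(\Lambda)\,ds.$$

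Indeed, the derivative in $s$ of $n^{-1}\mathbf E_s\log\det T_{\Lambda\cap[1,n]}$ is

$$\frac1n\sum_{k=1}^n\mathbf E_s\log\tau^2(\Lambda\cap[1-k,n-k]),$$

and bounded convergence applies. Identity (4.10) is the Gaussian form of the area theorem of coding theory (see [7]).

PROOF OF THEOREM 4.1. It suffices to obtain each inequality in (1.3) with probability at least $1-\varepsilon$.

The set $U=\{w\ge w^*(q_2)\}$ has measure at least $q_2$, and $\mu\ge w^*(q_2)1_U\,d\theta$. So Proposition 4.4 gives the lower bound.

For the upper bound, it suffices to show that $\mathbf P\{\tau^2(\Lambda)>t/c\}\le\varepsilon$ for each $t>w^*(q_1)$. By scaling we take $t=1$. We indicate the spectral measure in the notation for $\tau$, and put

$$\mu':=\mu+(1-w)_+d\theta,\qquad f_M:=\min\{\max(w,1),M\},\quad M\ge1.$$

The exponentials form a Riesz basis of $L^2(f_M)$, and the dual basis has the Gram matrix of the density $1/f_M$. Hence

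$$\tau^2(\Lambda;f_M)\,\tau^2(\mathbf Z\setminus\Lambda;1/f_M)=1.$$

Now $1/f_M\ge1_{\{w\le1\}}$ and $|\{w\le1\}|\ge1-q_1$. Let $s_0=(p+q_1)/2$. Proposition 4.4, applied with density $1-s_0<1-q_1$, gives $c=c(q_1,p,\varepsilon)$ such that

$$\mathbf P_s\{\tau^2(\Lambda;f_M)>1/c\}\le\varepsilon,\qquad s\ge s_0,\ M\ge1.$$

By Lemma 2.1(i), $S(f_M)\to S(\mu')$ as $M\to\infty$. By (4.10), it follows that for almost every $s\le p$ we have $\tau(\Lambda;f_M)\uparrow\tau(\Lambda;\mu')$, $\mathbf P_s$-a.s. Choose such an $s\in[s_0,p]$. Then $\mathbf P_s\{\tau^2(\Lambda;\mu')>1/c\}\le\varepsilon$. Raising $s$ to $p$ and lowering $\mu'$ to $\mu$ can only reduce $\tau$. □

We finish with a form of the prediction formula whose error depends only on the size of $\log w$.

THEOREM 4.5. *For every $\varepsilon>0$, there is $C=C(p,\varepsilon)$ such that every stationary process with $\log w\in L^2$ satisfies*

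$$0\le\int_0^p\log w^*(x)\,dx-p\,\mathbf E\log\sigma^2(\Lambda)\le\varepsilon\|\log w\|_2+C.$$

PROOF. Let $\eta=\varepsilon/7$ and $M=\|\log w\|_2/\eta$. By Lemma 2.1(iii), discarding the singular part of $\mu$ and truncating $\log w$ at $\pm M$ changes $D$ by at most $\eta\|\log w\|_2$. We work with the truncated density.

Choose $h\le\eta^2$ such that $p/h$ is an integer and $p+2h<1$. Apply the lower bound of Theorem 4.1 at the densities $h,2h,\dots,p$. By monotonicity, there is $c=c(p,h)\le1$ such that, for all $s\le p$,

$$\mathbf P_s\{\tau^2(\Lambda)\ge c\,w^*(s+2h)\}\ge1-h.$$

Since $\tau^2\ge e^{-M}$ always, we get

$$\mathbf E_s\log\tau^2(\Lambda)\ge\log w^*(s+2h)+\log c-2hM.$$

Integrating and using (4.10) gives $S(w)\ge L_p(w)+\log c-6hM$. As $6hM\le6\eta^2M$, the theorem follows. □

REMARK 2. The constants in Theorems 4.1 and 4.5 come from compactness and are not explicit, unlike those in Theorem 2.4. We have not determined whether $\exp\mathbf E\log\sigma^2(\Lambda)\ge c(p,q)\,G_q(w)$ holds for all processes when $q>p$. By Theorem 3.2, it fails for $q=p$.

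## REFERENCES

[1] Bondon, P. (2002). Prediction with incomplete past of a stationary process. *Stochastic Process. Appl.* **98** 67–76.

[2] Emmrich, T. and Kunis, S. (2025). Real and finite field versions of Chebotarev's theorem. arXiv:2506.02947.

[3] Farrell, B. (2010). Limiting empirical singular value distribution of restrictions of unitary matrices. arXiv:1003.1021.

[4] Haikin, M. and Zamir, R. (2016). Analog coding of a source with erasures. In *Proc. IEEE International Symposium on Information Theory*.

[5] Inoue, A. and Kasahara, Y. (2006). Explicit representation of finite predictor coefficients and its applications. *Ann. Statist.* **34** 973–993.

[6] Kasahara, Y., Pourahmadi, M. and Inoue, A. (2009). Duals of random vectors and processes with applications to prediction problems with missing values. *Statist. Probab. Lett.* **79** 1637–1646.

[7] Kudekar, S., Kumar, S., Mondelli, M., Pfister, H. D., Şaşoğlu, E. and Urbanke, R. (2017). Reed–Muller codes achieve capacity on erasure channels. *IEEE Trans. Inform. Theory* **63** 4298–4316.

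[8] Lück, W. (1994). Approximating $L^2$-invariants by their finite-dimensional analogues. *Geom. Funct. Anal.* **4** 455–481.

[9] Nakazi, T. (1984). Two problems in prediction theory. *Studia Math.* **78** 7–14.

[10] O'Donnell, R. (2014). *Analysis of Boolean Functions*. Cambridge Univ. Press.

[11] Olevskii, A. and Ulanovskii, A. (2019). On Szegő–Kolmogorov prediction theorem. arXiv:1912.10665.

[12] Pourahmadi, M. (2001). *Foundations of Time Series Analysis and Prediction Theory*. Wiley, New York.

[13] Ramanathan, J. and Steger, T. (1995). Incompleteness of sparse coherent states. *Appl. Comput. Harmon. Anal.* **2** 148–153.

[14] Simon, B. (2005). *Orthogonal Polynomials on the Unit Circle. Part 1: Classical Theory*. Amer. Math. Soc., Providence, RI.

[15] Somekh, O., Simeone, O., Poor, H. V. and Shamai, S. (2009). The two-tap input-erasure Gaussian channel and its application to cellular communications. arXiv:0906.3864.

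[16] Tao, T. (2005). An uncertainty principle for cyclic groups of prime order. *Math. Res. Lett.* **12** 121–127.

[17] Tulino, A., Verdú, S., Caire, G. and Shamai, S. (2007). The Gaussian erasure channel. In *Proc. IEEE International Symposium on Information Theory*.
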